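# Ledger: Deferred Outcome Checking To Shorten Logical Cycles From d to O(log d) Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A distance-$d$ surface code spends $d$ rounds of error correction on each logical operation. DynaMite shortens these rounds with faster measurements and reports a speedup of 1.69× on average and 2.29× at best. Stopping early on decoder confidence saves about half of the rounds. We show that such methods can gain only a constant factor. Temporal encoding can gain more, but existing protocols require commuting operations.

We propose *Ledger*, which rests on two insights. *First*, any sequence of Pauli rotations can be rewritten as commuting, non-adaptive measurements followed by single-patch readouts. *Second*, these measurements can be very short if their outcomes are checked together afterwards. Below an explicit noise level, we prove that Ledger runs any serial program in $O(\log d)$ rounds per rotation, apart from decoder latency. It uses planar hardware, a matching decoder and, for large registers, a $1+o(1)$ factor in qubits. The speedup is $\Omega(d/\log d)$, and the bound on logical error per operation falls by the same factor. A variant takes $O(\log(nd))$ expected rounds on $n$ logical qubits whenever outcome errors are exponentially suppressed. All results are analytical, and we report no simulations.

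## I. Introduction

A serial fault-tolerant program performs one operation per logical cycle. Its runtime is therefore set by the logical cycle time (LCT), the product of the number of rounds per cycle and the duration of a round.

DynaMite [1] reduces the duration. It selects the measurement latency that minimizes the logical error rate (Opt-1) and shortens individual rounds further when few errors have appeared (Opt-2). Its cycle still has $d$ rounds.

Two other methods reduce the number of rounds. Early stopping ends an operation when the decoder is confident, and has been shown numerically to need 13 rounds at $d=25$ [2]. Temporally encoded lattice surgery (TELS) protects a set of short measurements with a classical code and gains 2–5× [3], [4]. TELS needs operations that commute and whose corrections can wait. Such sets hold only 9–14 operations in the chemistry algorithms cited in [4], and only one in a fully serial program.

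We propose *Ledger*, which creates commuting sets of any size in any program. This paper makes four contributions.

1. We rewrite any $k$ consecutive rotations so that TELS applies to them (Lemma 1).
2. We prove that $O(d/k+\log d)$ rounds per rotation suffice, independently of the number of logical qubits. The proof allows correlated errors between consecutive measurements (Theorem 1).
3. We give a variant that needs no independence assumption and works with any decoder and latency policy (Theorem 2).
4. We prove that latency scheduling and early stopping need $\Omega(d)$ rounds, and that an informative measurement needs $\Omega(\log d)$ rounds (Theorem 3).

## II. Background and Motivation

### A. Programs and Lattice Surgery

A program is a list of $N$ rotations $R(P)=e^{-i\pi P/8}$, where each $P$ is an arbitrary Pauli product on $n$ surface-code patches. Clifford gates are absorbed into the products [5]. We ignore the one-time cost of the final readout.

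Each rotation consumes one magic state and one *merge*, a lattice-surgery measurement of a Pauli product. The program thus takes $N$ logical cycles, as in the runtime study of [1].

A merge can fail in two ways. A *storage failure* corrupts the logical state and is suppressed by the patch size $d$. An *outcome flip* leaves the state intact but misreports the measured bit. Flips are suppressed by the number of rounds, and they are the reason a merge lasts $d$ rounds.

### B. Faster Measurements Have a Ceiling

Table I uses the device timings of [1] to compute the speedup that instantaneous measurements would give. No latency policy with $d$ rounds can exceed it.

**Table I: Ceiling on latency scheduling.**

| | Sycamore | Willow | Miami | Berlin |
|---|---|---|---|---|
| Round (ns) | 921 | 1108 | 3140 | 2800 |
| Measurement (ns) | 500 | 480 | 2400 | 2400 |
| Ceiling | 2.19× | 1.76× | 4.24× | 7.00× |

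### C. Problem: Every Outcome Is Protected Alone

Repeating a merge for $d$ rounds encodes one bit in a repetition code of rate $1/d$. A code covering many outcomes would be far cheaper. However, the next rotation may anticommute with the present one and destroy its outcome before it can be checked.

> **Goal:** Spend $o(d)$ rounds per rotation on every program while retaining distance-$d$ protection.

## III. Ledger: Key Insights

### A. Ancillas Can Absorb Anticommutation

A rotation about $P_1$ measures $P_1Z_a$ and then reads its magic-state ancilla $a$ in the $X$ basis. Suppose the next axis $P_2$ anticommutes with $P_1$. Since $X_a$ will be read anyway, we can measure $P_2X_a$ in place of $P_2$, and this product commutes with $P_1Z_a$. A delayed-choice magic state [5]–[7] moves the remaining adaptivity into a single-patch readout.

> **Insight-1:** Every merge of a batch can be fixed in advance and made to commute with the others.

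### B. Short Merges Are Almost Always Right

A merge has polynomially many places at which a flip can start, and each flip needs a fault chain through all of its rounds. Hence $O(\log d)$ rounds make flips rare enough for a constant-rate code. Dividing the machine into blocks keeps the merged area polynomial in $d$, however large $n$ is.

> **Insight-2:** Each merge needs only moderate reliability. The batch can supply the rest.

## IV. Our Proposal: Ledger

Ledger processes $k$ rotations per batch. It divides the data patches into a chain of $S=\lceil n/(kd)\rceil$ blocks of at most $kd$ patches, and writes $P_j=P_j^1\otimes\cdots\otimes P_j^S$. Rotation $j$ receives an ancilla $a_j^s$ in each block $s$ and one control patch $c_j$ in block 1.

### A. Offline Compilation

**Resource states.** For rotation $j$, let $\bar Z=\prod_s Z(a_j^s)$ and $|A_\sigma\rangle=e^{-i\sigma\pi\bar Z/8}|+\rangle^{\otimes S}$ for $\sigma=\pm1$. The resource state is

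$$|\Phi\rangle=\tfrac1{\sqrt2}\big(|0\rangle_{c}\,|A_{-}\rangle-i\,|1\rangle_{c}\,\bar Z|A_{-}\rangle\big).\tag{1}$$

Reading $c$ in the $Z$ basis with outcome $y$ leaves $\bar Z^y|A_-\rangle$. Reading it in the $X$ basis leaves $(1-i(-1)^y\bar Z)|A_-\rangle\propto\bar Z^y|A_+\rangle$. The basis therefore selects $\sigma$.

For $S=1$, a factory makes (1) from one magic state, one $Y$ eigenstate and a CZ gate. For $S>1$, we start from this pair, put the other ancillas in $|0\rangle$, and measure the *links* $X(a_j^s)X(a_j^{s+1})$. This maps $|\pm\rangle|0\cdots0\rangle$ to $|\pm\rangle^{\otimes S}$ with equal amplitudes, up to $Z$ operators determined by the link outcomes. We correct for those operators in software.

**Commuting measurements.** Let $D_j^s$ be the set of $i<j$ for which $P_i^s$ anticommutes with $P_j^s$. Define

$$Q_j^s=P_j^s\,Z(a_j^s)\prod_{i\in D_j^s}X(a_i^s).\tag{2}$$

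**Coded groups.** Following TELS [3], we measure commuting operators $Q_1,\dots,Q_k$ through a binary code with a $k\times\nu$ generator matrix $G$. The $i$-th merge lasts $T$ rounds and measures $\prod_jQ_j^{G_{ji}}$. Because $G$ has rank $k$, these merges project onto the joint eigenspaces of the $Q_j$. Their ideal outcomes form the codeword of the desired outcomes.

We use a code of length $\nu\le Ck$ that corrects $k$ errors in polynomial time. Justesen codes [8], shortened and repeated as needed, provide this with an absolute constant $C$.

### B. Online Execution

Each batch has five steps.

1. Load the $k$ factory pairs, initialize the other ancillas, and idle for $d$ rounds.
2. Measure the $k$ links between blocks $s$ and $s+1$ as a coded group. Do all odd $s$ in parallel, then all even $s$.
3. In all blocks in parallel, measure $Q_1^s,\dots,Q_k^s$ as a coded group, obtaining $\tilde m_j^s$.
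4. Idle for $d$ rounds and read every ancilla in the $X$ basis, obtaining $x_j^s$.
5. Read $c_1,\dots,c_k$ in order, as follows.

Let $F$ be the current Pauli frame of the data. Set $f_j=1$ if $F$ anticommutes with $P_j$, and $f_j=0$ otherwise. Put

$$m_j^s=\tilde m_j^s+\sum_{i\in D_j^s}x_i^s,\qquad m_j=\sum_s m_j^s\pmod 2.$$

Read $c_j$ in the $X$ basis if $m_j+f_j$ is even, and in the $Z$ basis otherwise. On outcome $y_j$, multiply $F$ by $P_j^{y_j}B_j$, where $B_j=\prod_s(P_j^s)^{x_j^s}$.

**Lemma 1.** *The operators (2) commute. If all outcomes are reported correctly, the batch applies $R(P_k)\cdots R(P_1)$ up to the recorded frame.*

*Proof.* Different blocks act on disjoint patches. Within a block, take $i<j$. The data parts of $Q_i^s$ and $Q_j^s$ anticommute exactly when $i\in D_j^s$. The ancilla parts can anticommute only on $a_i^s$, and do so in exactly the same case. The two signs cancel.

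Now consider the sequential procedure that, for $j=1,\dots,k$, measures $P_j^sZ(a_j^s)$ and then $X(a_j^s)$. At step $j$, each $X(a_i^s)$ with $i<j$ has the definite value $(-1)^{x_i^s}$. Measuring $P_j^sZ(a_j^s)$ with outcome $m_j^s$ is then the same as measuring $Q_j^s$ with outcome $\tilde m_j^s$. Also, $X(a_i^s)$ commutes with $Q_j^s$ for $j>i$, so every $X$ readout can move to the end. Steps 3 and 4 therefore have the same Kraus operators as the sequential procedure.

Fix all outcomes, and hence all bases. The projector on $c_j$ commutes with the other operations, so we may apply it first. It leaves the ancillas in $\bar Z^{y_j}|A_\sigma\rangle$ with $\sigma=(-1)^{m_j+f_j}$.

Write $U=(-1)^{m_j^s}P_j^s$ and $\langle x|=\langle+|Z^x$. In block $s$,

$$\langle x|\tfrac12(1+UZ)|+\rangle=\tfrac12U^{x},\qquad \langle x|\tfrac12(1+UZ)|-\rangle=\tfrac12U^{x+1}.$$

Thus, up to a common scalar, $|+\rangle^{\otimes S}$ applies $B_j$ to the data and $|-\rangle^{\otimes S}$ applies $(-1)^{m_j}B_jP_j$. Since $\bar Z$ exchanges these two ancilla states, rotation $j$ applies

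$$P_j^{y_j}B_j\,e^{-i\sigma(-1)^{m_j}\pi P_j/8}=P_j^{y_j}B_j\,e^{-i(-1)^{f_j}\pi P_j/8}$$

up to a scalar. Finally, $e^{-i(-1)^{f_j}\pi P_j/8}F=F\,R(P_j)$. Induction on $j$ completes the proof. ∎

### C. Checked Variant

This variant uses a single block of all $n$ patches, so it has no links. It replaces step 3 as follows.

1. Measure each $Q_j$ once with a $T$-round merge. Wait $d$ rounds and commit the decoded outcomes.
2. Draw $r$ independent, uniformly random subsets of the $Q_j$. Measure the product over each subset with a longer merge of $T'$ rounds, and wait $d$ rounds.
3. If any product disagrees with the committed outcomes, remeasure every $Q_j$ with a $T'$-round merge and use the new values.

## V. Evaluation Methodology

### A. Error Model

**(A1) Noise and decoder.** Faults are edges of a decoding graph whose vertices are detectors. The random fault set $E$ satisfies $\Pr[A\subseteq E]\le\prod_{e\in A}q_e$ for every edge set $A$, with $q_e<1/2$. The decoder is minimum-weight matching with weights $w_e=\ln\frac{1-q_e}{q_e}$. Define

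$$b_e=2e^{-w_e/2},\qquad \rho=\max_{\text{detectors }v}\ \sum_{e\ni v}b_e .$$

The measurement latency enters only through the $q_e$. We keep it at DynaMite's Opt-1 value.

**(A2) Layout.** We use the lattice-surgery interface of [3], [5]. One merge can measure any Pauli product on a block or on two adjacent blocks. It occupies $T+1$ rounds, including the split. Routing takes a constant factor in area.

The layout has distance $d$ in the following standard sense. An undetected path or cycle of fewer than $d$ edges leaves the logical state and all single-patch readouts intact. It can flip an outcome only if it *crosses* that merge, meaning that it contains an edge from each of its $T$ rounds. This reflects two facts: such a path misses a representative of every logical operator, and the outcome can be read from any one round.

Let $V=O(kd^3)$ bound the number of edges per round in two adjacent blocks. Let $W$ bound that number for the whole machine. Both counts include the edges for either choice of readout basis.

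**(A3) Exponential suppression.** Theorem 2 uses this assumption in place of $\rho<1$. Storage failures occur at a fixed small rate per patch and round. Apart from them, each $T$-round merge in a schedule fixed at the start of a batch is misreported with probability at most

$$\delta_T=\alpha e^{-\beta T}.$$

Here $\beta>0$ is constant and $\alpha$ is polynomial in $d$ and the number of patches. This is the usual law below threshold [3], [9]. It allows arbitrary correlations between merges.

### B. Figure-of-Merit

We count the rounds per rotation, $\bar T$, and the failure probability per rotation. The baseline has $\bar T\ge d$, so Ledger multiplies the Opt-1 speedup by at least $d/\bar T$.

As in [1], magic states are assumed ready when needed. We write $t_r$ for the decoder's response time in rounds, which the runtime study of [1] does not charge. We pad $N$ to a multiple of $k$.

## VI. Results

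### A. Logical Cycle Time, Error Rate and Overhead

**Theorem 1.** *Assume (A1) and (A2) with a fixed $\rho<1$. For $1\le k\le d$, set*

$$T=\Big\lceil\frac{2d}{k}\Big\rceil+\Big\lceil\frac{\ln\big(2^{C+1}Vd/(1-\rho)\big)}{\ln(1/\rho)}\Big\rceil .$$

*Ledger runs any program with at most $n/d+4k$ extra patches and*

$$\bar T\le 3C(T+1)+\frac{2d+2}{k}+1+t_r=O\!\left(\frac dk+\log d\right)+t_r .\tag{3}$$

*The program fails with probability at most*

$$N\left(\frac{2W\bar T\rho^{d}}{1-\rho}+\frac{2S\rho^{2d}}{k}\right).\tag{4}$$

The proof uses path counting [10]. Consecutive merges share patches, so a single fault chain can flip several of them. Part (b) of the next lemma accounts for this.

Call an edge set *heavy* if its faulty edges carry at least half of its weight. Below, "path" means a simple path or cycle whose interior vertices are detectors.

**Lemma 2.**

*(a) A heavy path of at least $d$ edges starts in a given round with probability at most $2W\rho^d/(1-\rho)$.*

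*(b) Let $I$ be a set of merges in one coded group. The probability that edge-disjoint heavy paths, each shorter than $d$, together cross all of $I$ is at most $\delta^{|I|}$, where $\delta=2Vd\rho^T/(1-\rho)$.*

*Proof.* By (A1), $\Pr[A\subseteq E]\le e^{-w(A)}$. A fixed edge set $\gamma$ is heavy only if it has a faulty subset of weight at least $w(\gamma)/2$. Hence

$$\Pr[\gamma\text{ heavy}]\le2^{|\gamma|}e^{-w(\gamma)/2}=\prod_{e\in\gamma}b_e=:b(\gamma).\tag{5}$$

Build a path one edge at a time. The values $b_e$ of the possible next edges sum to at most $\rho$. So the paths of length $\ell$ with a given oriented first edge have total $b$ at most $\rho^\ell$. Summing over $2W$ first edges and $\ell\ge d$ proves (a).

For (b), note that a path crossing $j$ merges of the group has at least $jT$ edges, because those merges occupy different rounds. A path crossing a specified merge contains one of at most $V$ edges from that merge's first round. This edge has fewer than $d$ possible positions in the path, and we extend from it in both directions. Therefore, the paths that cross a specified merge and $j-1$ others have total $b$ at most

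$$K\rho^{jT},\qquad K=\frac{Vd}{1-\rho}\ge1 .$$

From a family that crosses all of $I$, repeatedly select a path crossing the earliest merge not yet covered. The selected paths are edge-disjoint and heavy, so their union is heavy. By (5), it suffices to bound the sum $H(I)$ of $\prod b(\gamma)$ over all such selections.

We show $H(I)\le\delta^{|I|}$ by induction, starting from $H(\emptyset)=1$. If the first path covers $j$ members of $I$, the rest cover the remaining $|I|-j$. Since $\delta=2K\rho^T$,

$$H(I)\le\sum_{j\ge1}K\rho^{jT}\delta^{|I|-j}=\delta^{|I|}\sum_{j\ge1}\frac{K}{(2K)^{j}}=\delta^{|I|}\frac{K}{2K-1}\le\delta^{|I|}.\qquad∎$$

*Proof of Theorem 1.* The blocks hold $Sk\le n/d+k$ ancillas. The controls add $k$ patches, and a second bank for the next batch's factory pairs adds $2k$.

Steps 2 and 3 take at most $3\nu(T+1)$ rounds. Steps 1 and 4 take $2d+2$ rounds, and step 5 takes $k(1+t_r)$. Dividing by $k$ and using $V=O(d^4)$ gives (3).

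Define two bad events:

- Some heavy path has at least $d$ edges.
- In some coded group, shorter edge-disjoint heavy paths together cross at least $k$ merges.

Lemma 2(a) bounds the first event by the first term of (4). By Lemma 2(b) and the choice of $T$, the second occurs in a given group with probability at most

$$\binom{\nu}{k}\delta^k\le(2^C\delta)^k\le\rho^{2d}.$$

A batch has fewer than $2S$ groups, which gives the second term of (4).

Suppose neither event occurs. Whenever the controller needs an outcome, it matches the history so far with the future boundary open and obtains a correction $\hat E$. The set $E\oplus\hat E$ splits into edge-disjoint paths that trigger no detector.

For each such path $\gamma$, the set $\hat E\oplus\gamma$ is also a valid correction. Minimality gives

$$w(\gamma\cap\hat E)\le w(\gamma\setminus\hat E)=w(\gamma\cap E),$$

so $\gamma$ is heavy. It therefore has fewer than $d$ edges.

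A path this short that ends on the open boundary cannot reach any merge, because step 4 waits $d$ rounds. It affects no recorded outcome. By (A2), the other paths can only flip merges that they cross. Each group thus has fewer than $k$ flips, and its code corrects them.

The bad events depend only on $E$, so this holds for every decoder call at once. Lemma 1 now shows that every batch is correct. ∎

**Comparison.** Take $k=d$, $n\gg d$ and $t_r=O(\log d)$. Then $\bar T=O(\log d)$ with a $1+o(1)$ factor in patches. The speedup is $\Omega(d/\log d)$ and eventually exceeds every ceiling in Table I.

For $d$-round merges, the same argument gives a failure bound of $2Wd\rho^d/(1-\rho)$ per rotation. Ledger's bound (4) is smaller by a factor of order $d/\bar T$, because its second term is negligible. This compares upper bounds. For an idle patch, which is the setting of DynaMite's memory experiments, the comparison is direct: the patch runs the same Opt-1 circuit for $\bar T$ rounds instead of $d$.

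### B. Higher Noise and Arbitrary Decoders

**Theorem 2.** *Assume (A3) and $n\le e^{O(d)}$. For any target $\varepsilon=e^{-\Theta(d)}$, the checked variant uses $O(d^2)$ extra patches and $O(\log(nd))+t_r$ expected rounds per rotation. Misreported outcomes cause failure with probability at most $\varepsilon$ per rotation.*

*Proof.* Set $k=d^2$ and $r=\lceil\log_2(2/\varepsilon)\rceil$. Choose the smallest $T$ and $T'$ with $\delta_T\le d^{-3}$ and $\delta_{T'}\le\varepsilon/4$. Then $T=O(\log(nd))$, both $r$ and $T'$ are $O(d)$, and $r\le k$ for large $d$.

Let $e\in\{0,1\}^k$ mark the errors in the committed outcomes. A union bound gives $\Pr[e\ne0]\le k\delta_T$. The subsets are drawn after $e$ is fixed. If $e\neq0$, all of them meet $e$ in an even number of positions with probability $2^{-r}$.

Outside this event, the batch is correct unless a long merge is misreported. For fixed subsets, the merges performed are a prefix of the schedule that always remeasures, which has $r+k$ long merges. The batch therefore fails with probability at most

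$$k\delta_T2^{-r}+(r+k)\varepsilon/4\le k\varepsilon .$$

Remeasurement occurs with probability at most $k\delta_T+r\varepsilon/4=O(1/d)$. The expected number of rounds per rotation is thus at most

$$(T+1)+\Big(\frac rk+O(1/d)\Big)(T'+1)+O(d/k)+1+t_r=T+O(1)+t_r .\qquad∎$$

Theorem 3(a) below shows that every self-contained $d$-round merge errs with probability at least $q_0^d/2$ on some input. Choosing $\varepsilon$ below this value puts Ledger's outcome errors below those of any DynaMite schedule. For $n\gg d^2$, storage failures fall in proportion to the runtime.

### C. Limits of Shorter Merges

Suppose each reset of a syndrome qubit independently leaves a flip with probability $q_0\in(0,1/2)$. In the model of [1], $q_0=2p/3$ for physical error rate $p$.

**Theorem 3.** *Consider a $Z\otimes Z$ merge with arbitrary adaptive latencies and arbitrary use of analog readout signals.*

*(a) Suppose its outcome is decided without other merges and is wrong with probability at most $\varepsilon<1/2$ for each eigenvalue. Its number of rounds $\tau$, which may be adaptive, satisfies*

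$$\mathbb E\tau\ge(1-\varepsilon)\,\frac{\ln((1-\varepsilon)/\varepsilon)}{\ln(1/q_0)} .$$

*(b) If it lasts $T$ rounds, its records for the two eigenvalues have total variation distance at most $\exp(-(2q_0)^Td/2)$.*

*Proof.* Let $\psi$ be an eigenstate, and let $\bar X$ be the logical $X$ of one patch. A row representative of $\bar X$ flips exactly one new check $g$ of the merged patch. The $d$ rows give at least $d/2$ different choices of $g$.

(a) Take a run on $\psi$ that lasts $\tau$ rounds. Toggle the reset fault of $g$ in each round. This produces a run on $\bar X\psi$ with the identical record, and multiplies its probability by at least $q_0^\tau$. The map is injective, and it turns correct answers into wrong ones.

Let $u\ge1-\varepsilon$ be the success probability on $\psi$. Jensen's inequality gives

$$\varepsilon\ge\mathbb E[q_0^\tau\mathbf 1_{\rm correct}]\ge u\,q_0^{\mathbb E\tau/u}\ge(1-\varepsilon)\,q_0^{\mathbb E\tau/(1-\varepsilon)} .$$

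Taking logarithms proves the claim. For $\tau=d$, the first inequality gives $\varepsilon\ge q_0^d/2$.

(b) A flip with probability $q_0$ is the same as a uniformly random bit inserted with probability $2q_0$. Suppose some choice of $g$ is randomized in all $T$ rounds. Using that representative of $\bar X$ shows that the two records have the same distribution. No such $g$ exists with probability at most $(1-(2q_0)^T)^{d/2}\le\exp(-(2q_0)^Td/2)$. ∎

At $\varepsilon=e^{-\Theta(d)}$, part (a) forces $\Omega(d)$ rounds on DynaMite, on early stopping and on their combination. By part (b), a merge needs $\Omega(\log d)$ rounds to reveal a non-negligible amount. Theorem 1 is therefore optimal up to a constant among schedules that spend one informative merge per rotation in series.

### D. A Finite-Size Estimate

This subsection is an estimate and not a proof. It assumes independent flips, equal merge areas and $t_r=0$. It takes $\delta_T=\alpha\cdot2.7^{-(T+1)/2}$, borrowing the factor 2.7 from the Sycamore memory data of [1] at $d=11$ and 13.

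The workloads in [1] have about $10^{10}$ rotations, so we choose $d$ with $\delta_d\le10^{-12}$. Ledger uses one block, 684 extra patches and the $[255,171]$ BCH code, which corrects 11 flips. Then

$$\bar T=\frac{255(T+1)+2d+2}{171}+1 .$$

In both rows of Table II, outcome failures per rotation are at most $\binom{255}{12}\delta_T^{12}/171<10^{-13}$. The last column includes the Opt-1 factor of 1.48. DynaMite's wall-clock speedup on this device is 1.54×.

**Table II: Estimated performance on Sycamore.**

| $\alpha$ | $d$ | $T$ | $\bar T$ | $d/\bar T$ | Total speedup |
|---|---|---|---|---|---|
| 1 | 55 | 11 | 19.5 | 2.8× | 4.2× |
| 100 | 65 | 21 | 34.6 | 1.9× | 2.8× |

## VII. Discussion

**Regime of usefulness:** Our improvement is asymptotic, and we claim no gain at the distances $d\le13$ simulated in [1]. At the sizes in Table II, the estimated gain ranges from about that of early stopping to moderately more. The two can be combined, since Lemma 1 supplies the commuting sets required by the soft-information TELS of [2].

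**Noise levels:** With 12 edges per detector, Cauchy–Schwarz gives $\rho<1$ whenever $\sum_{e\ni v}q_e/(1-q_e)<1/48$ at every detector. The $p=0.1\%$ configurations of [1] do not meet this sufficient condition. For them our guarantee is Theorem 2, which relies on the empirical law (A3). Its speedup of order $d/\log(nd)$ is only constant when $d=\Theta(\log n)$. Theorem 1 has no such restriction.

**Other bottlenecks:** Factories must supply magic states at the faster rate, and their area is not included in our patch count. The response time $t_r$ remains once per rotation and can dominate with a slow decoder.

**Hardware with only pure $X$ and $Z$ merges:** Track CNOT gates in software and express the other gates as $X$-type and $Z$-type rotations, using Hadamard-conjugated ancillas for the former. Only opposite types anticommute, so (2) preserves the type of each measurement. Each coded group then splits into two, which changes (3) by a constant factor.

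## VIII. Related Work

**Temporal encoding:** The closest work is TELS, introduced by Chamberland and Campbell [3] and refined in [4] and [2]. Coded groups and remeasurement after a detected error are their ideas. These protocols take commuting sets from the program. We remove that requirement, make the merge length independent of $n$, and analyze correlated flips. The random checks in Theorem 2 are standard universal hashing [11].

**Adaptive cycles:** DynaMite [1] adapts the round duration. Akahoshi et al. [2] adapt the number of rounds, and Eickbusch et al. [12] report a 34% shorter mean stopping time from a related rule. Theorem 3(a) covers these methods when each merge is decided alone.

**Delayed choice:** State (1) is a form of the auto-corrected magic states of [5]–[7]. Performing non-adaptive measurements first is a principle of measurement-based computation [13]. Pauli-based computation [14] also produces commuting measurements, but chooses them adaptively. Time-optimal layouts [5]–[7] reach the decoder's response rate by running many $d$-round operations side by side, which replicates the workspace for dense Pauli products.

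**Other routes to fewer rounds:** Higher-weight checks [15], transversal gates [16] and fast code surgery [17] also reduce repetition. They need larger checks or additional connectivity, whereas Ledger uses ordinary planar merges.

## IX. Conclusion

Measurement scheduling shortens each round of a logical cycle but keeps all $d$ of them. Ledger makes the merges of any serial program commute and checks their outcomes in batches. Below an explicit noise level, this reduces the cycle to $O(\log d)$ rounds plus decoder latency, with distance-$d$ protection and vanishing relative overhead in patches. Circuit-level simulation is still needed to locate the distance at which it becomes the fastest option.
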